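# Inclusion of Rational Languages of Uncountable Words and Series-Parallel Posets

Claude

*Autonomous unpublished manuscript*

──── **Abstract** ────

Finite automata can read words indexed by arbitrary linear orderings. In this generality they cannot be complemented, and monadic second-order logic is undecidable. We prove that inclusion between such automata is nevertheless decidable over the real line, over its sub-orderings, and over scattered orderings of any cardinality. Over all linear orderings, we give an algorithm whose positive answers are correct, and whose negative answers are correct under a principle that can always be forced. The inclusions provable in ZFC therefore form a decidable set. The results extend to series-parallel posets. As a corollary, the $\exists^*\forall^*$ fragment of the monadic theory of the real line is decidable.

## 1 Introduction

Büchi's method [8] decides whether the language of an automaton $\mathcal A$ is included in that of an automaton $\mathcal B$ by complementing $\mathcal B$ and testing emptiness. It has been carried far into the transfinite. Bruyère and Carton [7] defined automata on linear orderings, and Rispal and Carton [21] complemented them over countable scattered orderings. The branching automata of Lodaya and Weil [18] were extended to countable scattered series-parallel posets by Bedon and Rispal [5], and complemented by Bedon [3]. Amrane and Bedon [1], extending [2], characterized their languages by a decidable logic that adds Presburger arithmetic to monadic second-order logic (MSO).

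The automata of [7] make sense on every linear ordering, and they still match rational expressions there [6]. The decision method, however, depends on countability and scatteredness. Without scatteredness the automata are weaker than MSO, and so are not closed under complement. Bedon, Bès, Carton and Rispal [4] proved this, and decided inclusion over countable orderings through Rabin's theorem [20]. Without countability that route is closed too. The MSO theory of the real line is undecidable, as is that of all linear orderings [22, 15]. Relative to a weakly compact cardinal, the decidability of the MSO theory of $\omega_2$ is independent of ZFC [14].

Some positive results are known in the uncountable case. Emptiness is decidable over all orderings [12]. The existential monadic theory of the real line is decidable [10], and so is the MSO theory of $\omega_1$ [9]. Manthe [19] decided the monadic theory of the real line with quantifiers restricted to Borel sets. This restriction changes which inclusions hold (Example 25). To our knowledge, inclusion has remained open over the real line, over all scattered orderings, and over all orderings.

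Our main result (Theorem 4) decides the first two problems in ZFC. For the third, the algorithm recognizes exactly the inclusions that ZFC proves, provided ZFC is consistent. Its negative answers are justified by a combinatorial principle that holds in a forcing extension. We do not know whether they are correct in every model of ZFC.

The proof avoids complementation. We record one path of $\mathcal A$ on a word, together with an *upper bound* on the paths of $\mathcal B$ (Section 2). We then replace the word by one on which $\mathcal B$ has no additional behaviors. For well-ordered products, the replacement places its factors on stationary sets, which a path cannot avoid (Section 3). For dense products, we show that every colored dense ordering has an interval that admits all the interval partitions of some finitely described ordering (Sections 4 and 5). This gives finitely many inference rules, and the algorithm saturates them (Section 6). Sections 7 and 8 treat posets and logic.

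The overall scheme, which condenses an ordering and applies a Ramsey argument to the quotient, is due to Läuchli and Leonard [17] and Shelah [22]; see also [10, 11]. Stationary sets were brought into the subject by Büchi [9]. Diagonalization against perfect sets is Bernstein's, and also underlies the undecidability proof of [22].

## 2 Notation, linear orderings and automata

### 2.1 Linear orderings and words

We work in ZFC, and refer to [16] for clubs, stationary sets and forcing. We consider three classes $\mathcal K$ of linear orderings:

- $\mathsf{Scat}$, the *scattered* orderings, in which $\mathbb Q$ does not embed;
- $\mathsf{Real}$, the orderings that embed in $\mathbb R$;
- $\mathsf{All}$, all linear orderings.

A $\mathcal K$-*word* is a map $w$ from some $J\in\mathcal K$ to a finite alphabet. A *cut* of $w$ is an initial segment of $J$. The cuts form a complete linear ordering with a first and a last element. The factor between cuts $c\le d$ is denoted by $w[c,d]$.

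A *left approach* to an element $z$ of a linear ordering is a strictly increasing sequence $(z_\xi)_{\xi<\alpha}$ with supremum $z$, where $\alpha$ is a limit ordinal and $z_\xi=\sup_{\eta<\xi}z_\eta$ for every limit $\xi<\alpha$. The terms with limit index are its *limit terms*. Zero is not counted as a limit ordinal.

In a Dedekind complete ordering, a non-first element without predecessor has a left approach whose length is a regular cardinal, its *left cofinality*. If this cofinality is uncountable, the indices at which one left approach meets a limit term of another contain a club. Right approaches are symmetrical.

A map $f$ from the pairs $x<y$ of an ordering to a finite set is *additive* if $f(x,y)$ and $f(y,z)$ determine $f(x,z)$.

▶ **Lemma 1** ([22, Section 1]). *An additive map on an infinite regular cardinal is constant on the pairs of some cofinal subset. An additive map on a dense ordering is constant on the pairs of some dense subset of some non-empty open interval.*

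### 2.2 Automata

▶ **Definition 2** ([7]). *An* automaton *has a finite set $Q$ of states, some initial and some final. It has letter transitions $p\xrightarrow{a}q$, and limit transitions $P\to q$ and $q\to P$ with $P\subseteq Q$. A* path *on $w$ is a map $\gamma$ from the cuts of $w$ to $Q$ such that:*

- *$\gamma(c)\xrightarrow{a}\gamma(d)$ whenever $w[c,d]$ is the single letter $a$;*
- *$P\to\gamma(c)$ whenever $c$ is not first and has no predecessor, where the* left limit set *$P$ consists of the states occurring cofinally below $c$;*
- *symmetrically, $\gamma(c)\to P$ whenever $c$ is not last and has no successor, where $P$ is the right limit set.*

*A word is* accepted *if it has a path from an initial to a final state.*

▶ **Example 3.** Take states $0,1,f$, with $0$ initial and $f$ final. Allow all letter transitions within $\{0,1\}$, and the limit transitions $\{0\}\to0$, $\{0\}\to1$ and $\{0,1\}\to f$. The accepted words are the well-ordered words of cofinality $\omega$. They include all words of countable limit length, but no word of length $\omega_1$.

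The main result is the following. The principle (Gen) is stated in Definition 16.

▶ **Theorem 4.** *There is an algorithm that takes two automata $\mathcal A,\mathcal B$ and one of the three classes $\mathcal K$, and answers yes or no, with the following properties.*

1. *For $\mathsf{Scat}$ and $\mathsf{Real}$, the answer is yes if and only if every $\mathcal K$-word accepted by $\mathcal A$ is accepted by $\mathcal B$.*
2. *For $\mathsf{All}$, a positive answer implies this inclusion. Under (Gen), a negative answer implies that it fails. If ZFC is consistent, the answer is yes if and only if ZFC proves the inclusion.*

Automata are closed under intersection by the product construction, so the theorem covers two further cases.

For ordinals, intersect $\mathcal A$ with the one-state automaton having all transitions except those of the form $q\to P$. That automaton accepts exactly the well-ordered words.

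For the real line, use the automaton with initial state $i$, final state $f$, transitions $u\xrightarrow{a}v$ for all letters, and
$$i\to\{u,v\},\qquad v\to\{u,v\},\qquad \{u,v\}\to u,\qquad \{u,v\}\to f.$$
It accepts the words whose ordering is non-empty, dense, Dedekind complete and without endpoints. Within $\mathsf{Real}$, these orderings are the copies of $\mathbb R$.

### 2.3 Profiles and types

Fix $\mathcal A$ and $\mathcal B$. The *triple* of a path is $(p,R,q)$, where $p$ and $q$ are its first and last states, and its *content* $R$ is the set of all its states. We write $\gamma[c,d]$ for the triple of $\gamma$ between two cuts. Triples have the partial product
$$(p,R,q)(q,R',r)=(p,R\cup R',r),$$
which extends to sets of triples.

▶ **Definition 5.** *A* profile *is a set of triples over the states of $\mathcal B$. The profile $\pi(w)$ consists of the triples of all paths of $\mathcal B$ on $w$.*

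*A* decorated word *is a word $w$ with a path of $\mathcal A$ on it. Its* type *is $(\tau,\nu,\pi(w))$, where $\tau$ is the triple of that path and $\nu=\min(|w|,2)$ is the* size.

We call any formal tuple $(\tau,\nu,s)$ of this kind a type. There are finitely many types. Since $\pi(uv)=\pi(u)\pi(v)$, concatenation induces a computable partial product on them.

Write $(\tau,\nu,s)\le(\tau,\nu,s')$ when $s\subseteq s'$. A type $t$ is $\mathcal K$-*realizable* if some decorated $\mathcal K$-word has type at most $t$. The following rules preserve realizability:

- **(Base)** Derive the types of the decorated words with at most one letter.
- **(Weak)** From $t$, derive every $t'\ge t$.
- **(Prod)** From $t$ and $t'$, derive $tt'$ when it is defined.

## 3 Well-ordered products

Unless $\mathcal A$ is mentioned, paths and transitions are those of $\mathcal B$.

▶ **Definition 22a is not needed here; we use the following operator.**

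▶ **Definition 6.** *Let $e$ be a profile and $Z$ a set of profiles. Then $\mathrm{Lim}(e,Z)$ consists of the triples $(p_0,R\cup P\cup\{q\},q)$ such that, for some state $p$:*

- *$(p_0,R,p)\in e$, $(p,P,p)\in e$ and $P\to q$;*
- *every $r\in Z$ contains a triple $(q_r,P,p)$ with $P\to q_r$.*

*The mirror operator is denoted by $\mathrm{Lim}^*$.*

The next two lemmas give conditions under which this operator is a lower bound and an upper bound. Everything in this section has a mirror version.

▶ **Lemma 7.** *Let $(c_\xi)_{\xi<\alpha}$ be a left approach to a cut $d$ of $w$. Suppose that $\pi(w[c_\xi,c_{\xi+1}])$ equals $e$ for non-limit $\xi$, and belongs to $Z$ for limit $\xi$. Then $\mathrm{Lim}(e,Z)\subseteq\pi(w[c_0,d])$.*

**Proof.** Use a path with triple $(p_0,R,p)$ on the first factor and $(p,P,p)$ on the other non-limit factors. On a limit factor of profile $r$, use $(q_r,P,p)$. Put $q$ at $d$. The left limit set is $P$ at $d$ and at every limit term, so these pieces form a path. ◀

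▶ **Lemma 8.** *Let $\gamma$ be a path and $H$ a non-empty set of cuts with supremum $d\notin H$. Suppose that:*

1. *$\gamma[h,h']\in e$ for all $h<h'$ in $H$;*
2. *for every $r\in Z$, every left approach $(c_\xi)$ to $d$ whose non-limit terms lie in $H$ has a limit term $c_\xi$ with $\gamma[c_\xi,c_{\xi+1}]\in r$.*

*Then $\gamma[h,d]\in\mathrm{Lim}(e,Z)$ for every $h\in H$.*

**Proof.** Let $P$ be the left limit set at $d$, and let $p$ occur cofinally on $H$. Choose $c_0>h$ in $H$ with state $p$, such that only states of $P$ occur in $[c_0,d)$. Given $c_\xi<d$, choose $c_{\xi+1}>c_\xi$ in $H$ with state $p$, such that $\gamma[c_\xi,c_{\xi+1}]$ has content $P$. Take suprema at limit stages until $d$ is reached.

Every limit term has left limit set $P$. Hypothesis 2 therefore supplies the triples $(q_r,P,p)$. Hypothesis 1, applied to $[h,c_0]$ and $[c_0,c_1]$, supplies the other two triples. ◀

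**Rule (Ord).** The premises are a type $t$ of size $2$ and pairwise distinct types $u_0,\dots,u_{n-1}$, with $n\ge0$, $tt=t$ and $u_it=u_i$. They have the form
$$t=((p,R,p),2,e),\qquad u_i=((q_i,R,p),2,r_i).$$
We require that $R\to q_i$ in $\mathcal A$, and that
$$\mathrm{Lim}(e,\{r_j:j<i\})\,r_i\subseteq e\qquad\text{for all } i<n.\tag{1}$$
For each transition $R\to q$ of $\mathcal A$, the rule derives
$$\big((p,R\cup\{q\},q),\,2,\,\mathrm{Lim}(e,\{r_j:j<n\})\big).$$
For $\mathcal K=\mathsf{Real}$, only $n=0$ is allowed.

▶ **Proposition 9.** *Rule (Ord) preserves $\mathcal K$-realizability.*

**Proof.** Form $w=\prod_{\xi<\omega_n}w_\xi$, where $w_\xi$ realizes $t$ if $\xi$ is not a limit, and realizes $u_i$ if $\xi$ has cofinality $\omega_i$. This is a $\mathcal K$-word. The paths of $\mathcal A$ combine into a path with the required triple.

Let $b_\xi$ be the cut before $w_\xi$, and let $b_{\omega_n}$ be the last cut. Fix a path $\gamma$ of $\mathcal B$. We prove by induction on $\zeta\le\omega_n$ that, for every non-limit $\xi<\zeta$,
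$$\gamma[b_\xi,b_\zeta]\in\begin{cases}e&\text{if $\zeta$ is a successor,}\\ \mathrm{Lim}(e,\{r_j:j<i\})&\text{if $\zeta$ has cofinality $\omega_i$.}\end{cases}$$

The successor case follows from $ee=e$ and (1).

For the limit case, apply Lemma 8 to the set $H$ of the $b_\mu$ with $\mu<\zeta$ non-limit. An approach to $b_\zeta$ as in that lemma has length at least $\omega_i$. For $j<i$, its term of index $\omega_j$ is some $b_\mu$ with $\mu$ of cofinality $\omega_j$. The triple from this term to the next lies in $r_j$ or in $r_je=r_j$, as required.

The case $\xi=0$, $\zeta=\omega_n$ bounds $\pi(w)$. ◀

▶ **Proposition 10.** *Let $w$ be a non-empty decorated $\mathcal K$-word without last letter, and let $d$ be its last cut. For some $c<d$, the type of $w[c,d]$ follows by (Ord) and (Weak) from types of factors ending before $d$.*

**Proof.** By Lemma 1 there is an increasing sequence of cuts $(h_\xi)_{\xi<\kappa}$, cofinal below $d$, such that all factors between two of them have the same type $t$. Here $\kappa$ is regular, and $\kappa=\omega$ if $\mathcal K=\mathsf{Real}$. We have $tt=t$, so $t=((p,R,p),2,e)$.

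Put $c_\xi=h_\xi$ for non-limit $\xi$, and $c_\xi=\sup_{\eta<\xi}h_\eta$ for limit $\xi$. List the types of the factors $w[c_\xi,c_{\xi+1}]$ with $\xi$ a limit as $u_0,\dots,u_{n-1}$, in order of first occurrence. Each such factor ends with $w[h_\xi,h_{\xi+1}]$, so $u_it=u_i$. The left limit set of the path of $\mathcal A$ is $R$ at $d$ and at every limit term. This gives the conditions on $\mathcal A$.

If $u_i$ first occurs at $\xi$, Lemma 7 gives
$$\mathrm{Lim}(e,\{r_j:j<i\})\,r_i\subseteq\pi(w[c_0,c_\xi])\,r_i=e.$$
Thus (Ord) applies. By Lemma 7 again, the profile it derives is included in $\pi(w[c_0,d])$. ◀

## 4 Colored lines

This section concerns orderings only. Let $\Gamma$ be a finite non-empty set of *colors*.

### 4.1 Tilings and descriptions

▶ **Definition 11.** *A* line *is a non-empty, dense, Dedekind complete ordering $L$ without endpoints, with a map $\mathrm{col}\colon L\to\Gamma$ such that every color occurs densely.*

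*The* shape *of a closed interval $[l,r]$ is $\mathrm{col}(l)\in\Gamma$ if $l=r$, and $(\mathrm{col}(l),\mathrm{col}(r))\in\Gamma^2$ otherwise.*

*A* tiling *of an open interval $(x,y)$ is a partition into closed intervals, called* tiles, *such that every shape that occurs also occurs between any two tiles.*

By density of $L$, the tiles are densely ordered, with no first or last tile. Let $\mathrm{Til}(L)$ be the set of all $(k,S,k')$ such that some interval $(x,y)$, with $\mathrm{col}(x)=k$ and $\mathrm{col}(y)=k'$, has a tiling whose set of shapes is exactly $S$. For $X\subseteq\Gamma$, an $X$-*approach* is an approach whose limit terms all have colors in $X$.

▶ **Definition 12.** *A* description *is a pair $(\mathrm{Acc},\mathrm{Til})$. Here $\mathrm{Acc}$ is a set of tuples $(X,k,Y)$ with $X,Y\subseteq\Gamma$ and $k\in\Gamma$, and $\mathrm{Til}$ is a set of tuples $(k,S,k')$ with $k,k'\in\Gamma$ and $S$ a set of shapes.*

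- *A line $L$ is* rich *for it if $\mathrm{Til}\subseteq\mathrm{Til}(L)$ and, for every $(X,k,Y)\in\mathrm{Acc}$, some point of color $k$ has a left $X$-approach and a right $Y$-approach.*
- *A line $L$ is* poor *for it if $\mathrm{Til}(L)\subseteq\mathrm{Til}$ and, for every point $x$, there is $(X,\mathrm{col}(x),Y)\in\mathrm{Acc}$ with the following property. Every left approach to $x$ has limit terms of all colors in $X$, and every right approach has limit terms of all colors in $Y$.*

Section 5 will show that paths transfer from poor lines to rich ones. We therefore need a decidable family of descriptions such that each description has a poor line, and each line is somewhere rich for one of them.

### 4.2 The real line

Let $\emptyset\ne\Gamma_0\subseteq\Gamma$. In the *real description* of $\Gamma_0$, the set $\mathrm{Acc}$ contains all tuples. The set $\mathrm{Til}$ contains $(k,S,k')$ exactly when $\Gamma_0\subseteq S$ and, in addition, $\Gamma\subseteq S$ or $S$ contains a pair.

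▶ **Proposition 13.** *Consider the lines isomorphic to $\mathbb R$ in which only countably many points have colors outside $\Gamma_0$. All of them are rich for the real description of $\Gamma_0$, and one of them is poor for it.*

**Proof.** Every point has approaches of length $\omega$ on both sides. The conditions on $\mathrm{Acc}$ follow, taking $X=Y=\emptyset$ for poorness.

For richness, let $(k,S,k')\in\mathrm{Til}$ and choose $x<y$ with colors $k,k'$. Enumerate a countable dense subset $z_0,z_1,\dots$ of $(x,y)$ that contains all its points with colors outside $\Gamma_0$. We place finitely many tiles at each step $n$.

First, if $z_n$ is uncovered, we cover it. We use a singleton if its color is in $S$. Otherwise $S$ contains a pair, and we use a small interval of that shape around $z_n$. Next, we place a tile of every shape of $S$ in each component of the uncovered open set.

After all steps, the uncovered points have colors in $\Gamma_0\subseteq S$, and we make them singleton tiles. Between any two tiles lie two tiles placed at finite steps, and hence tiles of all shapes of $S$.

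For poorness, give the colors outside $\Gamma_0$ to disjoint countable dense sets. Color the remaining points so that every Cantor set contains all colors of $\Gamma_0$. Bernstein's recursion achieves this, since there are $2^{\aleph_0}$ Cantor sets and each has $2^{\aleph_0}$ points.

Consider a tiling with set of shapes $S$. Its ordering of tiles is dense and Dedekind complete, hence uncountable, while only countably many tiles are non-degenerate. The singleton tiles thus form an uncountable Borel set, which contains a Cantor set. Hence $\Gamma_0\subseteq S$. If $S$ contains no pair, every point is a tile, so $\Gamma\subseteq S$. ◀

### 4.3 Schemes and rich lines

In an arbitrary line, cofinalities may be uncountable, and nested intervals need not shrink to a point. The following finite objects record both phenomena. A *chain* is a non-empty finite sequence of distinct shapes in which every term, except possibly the last, is a pair.

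▶ **Definition 14.** *A* scheme *consists of:*

- *a set $\mathrm{Acc}$ of tuples $(X,k,Y)$, closed under enlarging $X$ and $Y$;*
- *two enumerations $k^-_0,\dots,k^-_{n-1}$ and $k^+_0,\dots,k^+_{n-1}$ of $\Gamma$;*
- *a set $\mathrm{Ch}$ of chains, closed under non-empty prefixes.*

*These must satisfy:*

- **(S1)** *For all $j<n$, both $(\{k^-_i:i<j\},k^-_j,\Gamma)$ and $(\Gamma,k^+_j,\{k^+_i:i<j\})$ are in $\mathrm{Acc}$.*
- **(S2)** *Let $(o_0,\dots,o_j)\in\mathrm{Ch}$, and let $X$ and $Y$ be the sets of first and second components of $o_0,\dots,o_{j-1}$. If $o_j=k$, then $(X,k,Y)\in\mathrm{Acc}$. If $o_j=(k,k')$, then $(X,k,\Gamma),(\Gamma,k',Y)\in\mathrm{Acc}$.*
- **(S3)** *For every $N\subseteq\Gamma^2$, some chain of $\mathrm{Ch}$ has its last term outside $N$ and its other terms in $N$.*

*The description of the scheme is $(\mathrm{Acc},\mathrm{Til})$, where $(k,S,k')\in\mathrm{Til}$ if there are $U,V\subseteq\Gamma$ such that:*

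- **(T1)** *$(\Gamma,k,V)$ and $(U,k',\Gamma)$ are in $\mathrm{Acc}$.*
- **(T2)** *For each color $i\in S$, $(U,i,V)\in\mathrm{Acc}$. For each pair $(i,j)\in S$, $(U,i,\Gamma),(\Gamma,j,V)\in\mathrm{Acc}$.*
- **(T3)** *For each $i\in U$, either $i$ is the first component of a pair of $S$, or $i\in S$ and $V=\Gamma$. For each $j\in V$, either $j$ is the second component of a pair of $S$, or $j\in S$ and $U=\Gamma$.*
- **(T4)** *Put $N=(U\times V)\setminus S$. Every chain of $\mathrm{Ch}$ whose terms before the last are in $N$ has its last term in $S\cup N$.*

For a given $\Gamma$, the schemes and their descriptions can be listed effectively.

▶ **Proposition 15.** *Every line has a non-empty open interval that is rich for the description of some scheme.*

**Proof.** *The scheme.* For an open interval, consider the tuples $(X,k,Y)$ such that one of its points has color $k$, a left $X$-approach and a right $Y$-approach. Replace the line by an interval $L$ for which this set is minimal, and call the set $\mathrm{Acc}$. Every tuple of $\mathrm{Acc}$ is then witnessed densely in $L$.

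Enumerate the colors $k^-_j$ in non-decreasing order of the least left cofinality of a point of that color. A point attaining this minimum has an approach whose limit terms have smaller left cofinality, and therefore earlier colors. Define $k^+_j$ symmetrically. This gives (S1).

A *nest* is a sequence of closed intervals $([a_\xi,b_\xi])_{\xi\le\alpha}$, with $\alpha$ a limit ordinal, in which the $a_\xi$ strictly increase, the $b_\xi$ strictly decrease, and each interval of limit index is the intersection of the earlier ones. Its *outcomes* are the shapes at limit indices. Listing them by first occurrence gives a chain. Let $\mathrm{Ch}$ be the set of chains so obtained.

Truncating a nest at a first occurrence proves closure under prefixes. It also proves (S2), since the endpoints of a nest form approaches. For (S3), keep choosing strictly nested intervals as long as the outcomes lie in $N$. This must stop, because $L$ is a set.

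*The tilings.* Let $U,V$ witness $(k,S,k')\in\mathrm{Til}$. Conditions (T2) and (T3) give two facts.

(a) For each shape in $S$, every open interval contains a closed interval of that shape whose left end has a left $U$-approach and whose right end has a right $V$-approach.

(b) If $\mathrm{col}(z)\in U$ and $z<z'$, there is an interval $[z,r]$ with shape in $S$, such that $r<z'$ and $r$ has a right $V$-approach. The mirror statement holds for colors in $V$.

Call an open interval $(a,b)$ a *hole* if $a$ has a right $V$-approach and $b$ has a left $U$-approach. By (T1), there is a hole $(x,y)$ whose ends have colors $k,k'$.

We *split* a hole $(a,b)$ as follows. Choose such approaches inside it, with the approach to $a$ entirely below the approach $(b_\xi)$ to $b$. At each limit term $b_\xi$, use (b) to place a tile starting at $b_\xi$ and ending before $b_{\xi+1}$. For every $\xi$, use (a) to place one tile of each shape of $S$ in the uncovered part of $(b_\xi,b_{\xi+1})$. Proceed symmetrically near $a$.

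All limit terms of the two approaches are now covered, so each uncovered point lies between two consecutive placed tiles. By (a) and (b), the intervals between consecutive tiles are holes. Their closures lie inside $(a,b)$. Moreover, all shapes of $S$ occur arbitrarily close to both ends of $(a,b)$.

Start with $(x,y)$, and repeatedly split all holes. At a limit stage, the uncovered points form disjoint closed intervals, each the last term $[l,r]$ of a nest. We maintain that all earlier outcomes of this nest belong to $N$. The shape of $[l,r]$ either occurred earlier in the nest or ends its chain. By (T4), it lies in $S\cup N$.

- If the shape is in $S$, make $[l,r]$ a tile.
- If it is in $N\subseteq U\times V$, use (b) to place disjoint tiles at both ends of $[l,r]$. Then split the hole between them and continue.

Nests have bounded length, so eventually every point is covered.

The left end of any tile is the right end of a hole, or a limit term of a left approach used in a splitting, or the limit of the left ends of a nest. In each case, all shapes of $S$ occur arbitrarily close to it on the left. We have therefore built a tiling with set of shapes $S$. ◀

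### 4.4 Poor lines

Write $2^{<\theta}$ for the set of binary sequences of length less than $\theta$. Let $F\colon2^{<\theta}\to2^{<\theta}$ be such that $F(t)$ always extends $t$, not necessarily properly.

An $F$-*play* is a sequence $(t_\xi)_{\xi\le\alpha}$ that starts with the empty sequence, satisfies $t_{\xi+1}=F(t_\xi)d_\xi$ with $d_\xi\in\{0,1\}$, and takes unions at limit indices. We also require both digits to occur cofinally among the $d_\eta$ below every limit index.

▶ **Definition 16.** *(Gen) asserts that there is a map $g\colon2^{<\aleph_\omega}\to\omega$ with the following property. For all $j<m<\omega$, every such $F$ on $2^{<\omega_m}$, and every $p\colon\omega_j+1\to\omega$, some $F$-play $(t_\xi)_{\xi\le\omega_j}$ satisfies $g(t_\xi)=p(\xi)$ at all limit indices.*

▶ **Proposition 17.** *(Gen) holds in a set-forcing extension of any model of ZFC.*

**Proof.** First add Cohen reals so that $2^{\aleph_0}>\aleph_\omega$. Then force with the partial maps from $2^{<\aleph_\omega}$ to $\omega$ of size at most $\aleph_\omega$. This forcing is closed under increasing unions of length at most $\aleph_\omega$. It therefore preserves the $\omega_m$, and adds no binary sequence of the relevant lengths and no map $p$. Let $g$ be the generic map.

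Fix $j$, $m$, $p$, a name for $F$, and a condition. We build a play and a sequence of successively stronger conditions.

Suppose $t_\xi$ has been chosen, where $\xi$ is zero or a limit. Extend the current condition to a condition $q$ that decides $F$ on the countably many sequences reachable from $t_\xi$ in finitely many moves. The choices of the next $\omega$ digits that use both digits infinitely often give $2^{\aleph_0}$ pairwise incomparable limits. One of them is not an initial segment of any sequence in the domain of $q$. Take it as $t_{\xi+\omega}$, and extend $q$ by giving it the value $p(\xi+\omega)$.

At a limit $\xi$ of limit ordinals, take unions of the sequences and of the conditions. The sequence $t_\xi$ is outside the domain of the union, because for each earlier condition it extends a term chosen to have no extension in the domain of that condition. We may thus give it the value $p(\xi)$.

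All lengths stay below $\omega_m$ by regularity. The final condition forces that the play is as required, and density concludes the proof. ◀

▶ **Proposition 18.** *Under (Gen), the description of every scheme has a poor line.*

**Proof.** Put $m=|\Gamma|^2+1$ and $\theta=\omega_m$. Identify shapes with distinct natural numbers.

*Step 1: a tree.* A *node* is a binary sequence of length at most $\theta$. It is *mixed* if its length is a limit and both digits occur cofinally in it. By induction on length, we define *live* nodes and assign a shape $\mathrm{out}(t)$ to each live mixed node. Such a node is *terminal* if its shape is a single color. A node is live if none of its proper initial segments is terminal.

For a live mixed node $t$, let $N(t)$ be the set of shapes $o$ for which
$$\{\xi<|t| : t{\restriction}\xi\text{ is mixed and }\mathrm{out}(t{\restriction}\xi)=o\}$$
is stationary in $|t|$. Put $N(t)=\emptyset$ when $|t|$ has cofinality $\omega$. Since $t$ is live, $N(t)\subseteq\Gamma^2$.

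A shape is *available* at $t$ if it lies outside $N(t)$ and ends a chain of $\mathrm{Ch}$ whose other terms lie in $N(t)$. By (S3), some shape is available. Let $\mathrm{out}(t)=g(t)$ if this is an available shape, and let $\mathrm{out}(t)$ be the least available shape otherwise.

We claim that $|N(t)|\ge j$ when $|t|$ has cofinality $\omega_j$. For $j>0$, the mixed initial segments of $t$ occur on a club. Stationarily many of them have length of cofinality $\omega_{j-1}$ and share the same values $o$ of $\mathrm{out}$ and $N'$ of $N$. Then $o\in N(t)\setminus N'$. Also $N'\subseteq N(t)$, since a set that is stationary below stationarily many points is stationary. The claim follows by induction.

In particular, no live node of length $\theta$ is mixed.

*Step 2: the line.* The *leaves* are the terminal nodes and the live nodes of length $\theta$. The latter are eventually constant. The lexicographic ordering of the leaves is complete, since suprema can be computed digit by digit. Its consecutive pairs are exactly the pairs $t011\cdots$, $t100\cdots$.

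Identify each such pair to one point, the *midpoint* of $t$. This gives a complete dense ordering $\bar L$. Let $L$ be $\bar L$ without its endpoints. The leaves extending a live node $t$ give a closed interval $I(t)=[l(t),r(t)]$ of $\bar L$. At limit lengths, $I(t)$ is the intersection of the intervals of the proper initial segments of $t$.

Each point of $L$ receives a color by exactly one of the following clauses.

- A terminal node $t$ has color $\mathrm{out}(t)$.
- The midpoint of $t$ has color $k^-_i$, where $i$ is the finite part of $|t|$ modulo $n$.
- Let $t$ be live, non-terminal, of limit length below $\theta$, with cofinally many digits $1$. If $t$ is mixed, $l(t)$ has the first color of $\mathrm{out}(t)$. Otherwise $l(t)$ has color $k^-_{\min(j,n-1)}$, where $\omega_j$ is the cofinality of $|t|$.
- The mirror clause colors $r(t)$, using the digit $0$, second components and the enumeration $k^+$.

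Every open interval contains the midpoints of nodes $u,u0,u00,\dots$ for some $u$. All colors are therefore dense.

*Step 3: approaches.* Call a point of $L$ *right-full* if it is represented by a leaf $t000\cdots$, and *left-full* if it is represented by a leaf $t111\cdots$. Let $X(z)$ be the set of colors $k$ such that every left approach to $z$ has a right-full limit term of color $k$. Define $Y(z)$ symmetrically, with right approaches and left-full terms. We prove:

(i) If $z$ is right-full, then $Y(z)=\Gamma$. If $z$ is left-full, then $X(z)=\Gamma$.

(ii) For every $z\in L$, $(X(z),\mathrm{col}(z),Y(z))\in\mathrm{Acc}$.

If $z=t000\cdots$, the points $r(t0^\xi)$ for $0<\xi<\theta$ form a right approach to $z$. Those with $\xi$ of cofinality $\omega_j$, for $j<n$, are left-full and have color $k^+_j$. These sets of indices are stationary, which proves (i).

For (ii), midpoints are covered by (i) and (S1).

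Suppose that $z=l(t)$ is colored by the third clause, with $t$ eventually $1$ and $|t|$ of cofinality $\omega_j$. Along the final run of digits $1$, the points $l(t{\restriction}\xi)$ form a left approach. As above, $X(z)$ contains $k^-_i$ for all $i<\min(j,n)$. Now apply (i) and (S1).

Finally, let $t$ be mixed. If $N(t)\ne\emptyset$, the points $l(t{\restriction}\xi)$ with $t{\restriction}\xi$ mixed form a left approach to $l(t)$ consisting of right-full points. Thus $X(l(t))$ contains the first components of $N(t)$. Likewise, $Y(r(t))$ contains the second components. Since $\mathrm{out}(t)$ is available, (S2) and (i) give (ii), whether or not $t$ is terminal. The remaining cases are mirror images.

Property (ii) is the condition on approaches required for poorness.

*Step 4: conditions (T1)–(T3).* Fix a tiling of $(x,y)$ with set of shapes $S$. Let $U$ be the set of colors of right-full left ends of tiles, and $V$ the set of colors of left-full right ends of tiles.

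The supremum of an increasing sequence of tiles without last term is the left end of a tile, or is $y$. Hence, if $z$ is a left end or $z=y$, it has a left approach consisting of left ends. It follows that $X(z)\subseteq U$. Symmetrically, $Y(z)\subseteq V$ if $z$ is a right end or $z=x$. Together with (ii), this gives (T1) and (T2).

Let $i\in U$ be witnessed by the tile $[l,r]$. If $l<r$, then $i$ is the first component of a pair of $S$. If $l=r$, then $i\in S$ and $\Gamma=Y(l)\subseteq V$ by (i). With the mirror argument, this proves (T3).

*Step 5: condition (T4).* Regard the two closed intervals of $\bar L\setminus(x,y)$ as extra tiles. Call a live node $t$ *wide* if $I(t)$ meets at least two tiles. Then $I(t)$ contains a whole tile of $(x,y)$. The root is wide. Every wide node has a wide child, because the intervals of its children share a point.

We claim that every wide node $t$ has an extension $F(t)$ both of whose children are wide. Otherwise the wide extensions of $t$ are linearly ordered. Their union $v$ is not wide, since it would then have a wide child. Every child branching off between $t$ and $v$ has its interval inside one tile. By induction along the nodes $u$ from $t$ to $v$, each of $[l(t),l(u)]$ and $[r(u),r(t)]$ lies in one tile. Limit steps use that tiles are closed. Since $I(v)$ also lies in one tile, so does $I(t)$, a contradiction.

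Put $F(t)=t$ for all other sequences.

Let $(o_0,\dots,o_j)\in\mathrm{Ch}$, with $o_i\in N=(U\times V)\setminus S$ for $i<j$. These are distinct pairs, so $j<m$. By (Gen), there is an $F$-play $(t_\xi)_{\xi\le\omega_j}$ with $g(t_\xi)=o_i$ whenever $\xi$ has cofinality $\omega_i$. We show by induction that $t_\xi$ is wide for $\xi<\omega_j$, and that $\mathrm{out}(t_\xi)=g(t_\xi)$ at limit indices. Successor steps hold by the choice of $F$.

Let $\xi$ have cofinality $\omega_i$. The node $t_\xi$ is live and mixed. When $i>0$, the lengths of the earlier limit terms form a club in $|t_\xi|$. By the induction hypothesis,
$$N(t_\xi)=\{o_0,\dots,o_{i-1}\}.$$
So $o_i$ is available, and $\mathrm{out}(t_\xi)=o_i$.

The play has passed wide siblings on both sides cofinally often. Whole tiles of $(x,y)$ therefore accumulate at $l(t_\xi)$ from the left and at $r(t_\xi)$ from the right. Thus $l(t_\xi)$ is the left end of a tile of $(x,y)$, and $r(t_\xi)$ is the right end of one. If $\xi<\omega_j$, the shape $o_i$ of $I(t_\xi)$ is not in $S$. These two tiles then differ, so $t_\xi$ is wide.

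At $\xi=\omega_j$ there are two cases. If $o_j$ is a color, $I(t_\xi)$ is a singleton tile, so $o_j\in S$. If $o_j$ is a pair, $l(t_\xi)$ is right-full and $r(t_\xi)$ is left-full, so $o_j\in U\times V\subseteq S\cup N$. This proves (T4). ◀

## 5 Dense products

Consider a product $w=\prod_{x\in L}w_x$. Suppose that $L$ is dense, Dedekind complete and without endpoints, and that non-empty *blocks* $w_x$ occur densely. Every cut of $w$, other than its first and last, is then a cut of exactly one block.

Let $x^-$ and $x^+$ be the first and last cuts of $w_x$. For $x<y$, abbreviate $w[x^+,y^-]$ to $w(x,y)$, and $\gamma[x^+,y^-]$ to $\gamma(x,y)$.

### 5.1 The rule

An instance of the rule has a profile $e$ and a set $\Gamma$ of colors. Each color is a tuple $k=(t_k,\lambda_k,\rho_k)$, where
$$t_k=((p_k,R_k,q_k),\nu_k,s_k)$$
is a type and $\lambda_k,\rho_k$ are profiles. There are finitely many such tuples. The profiles $\lambda_k$ and $\rho_k$ are meant to describe the word just before and just after a block of color $k$.

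For a shape $o$, put $b_o=s_k$ if $o=k$, and $b_o=s_k\rho_k\lambda_{k'}s_{k'}$ if $o=(k,k')$.

A $P$-*triple* is a triple $(p,R,p')$ with $R\subseteq P$, $P\to p$ and $p'\to P$. For a set $S$ of shapes, let $\mathrm{Mix}(S)$ consist of the triples $(q,P\cup\{q,q'\},q')$ such that:

- $q\to P$ and $P\to q'$;
- every $b_o$ with $o\in S$ contains a $P$-triple;
- $P$ is the union of the contents of all $P$-triples in these profiles.

**Rule (Dense).** The premises are the types $t_k$, at least one of which has non-zero size. The instance includes a description $(\mathrm{Acc},\mathrm{Til})$ over $\Gamma$. For $\mathsf{All}$, this is the description of a scheme. For $\mathsf{Real}$, it is the real description of $\{k:\nu_k\le1\}$, which must be non-empty. The rule is not used for $\mathsf{Scat}$.

With $R=\bigcup_kR_k$, we require:

- **(D0)** $R\to p_k$ and $q_k\to R$ in $\mathcal A$, for all $k$.
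- **(D1)** $e\lambda_k=\lambda_k$, $\rho_ke=\rho_k$ and $\lambda_ks_k\rho_k=e$ for all $k$. Some color $h$ satisfies $\lambda_h=s_h\rho_h=e$.
- **(D2)** For $(X,k,Y)\in\mathrm{Acc}$,
$$\mathrm{Lim}(e,\{s_i\rho_i:i\in X\})\subseteq\lambda_k,\qquad \mathrm{Lim}^*(e,\{\lambda_is_i:i\in Y\})\subseteq\rho_k.$$
- **(D3)** For $(k,S,k')\in\mathrm{Til}$, $\mathrm{Mix}(S)\subseteq\rho_k\lambda_{k'}$.

For all $k,k'\in\Gamma$, the rule derives $((q_k,R,p_{k'}),2,\rho_k\lambda_{k'})$.

### 5.2 Correctness of the rule

▶ **Proposition 19.** *Rule (Dense) preserves $\mathsf{Real}$-realizability. Under (Gen), it preserves $\mathsf{All}$-realizability.*

**Proof.** Take a poor line $L$ from Proposition 13 or 18. Form $w=\prod_{x\in L}w_x$, where $w_x$ realizes $t_{\mathrm{col}(x)}$. In the real case, only countably many blocks have more than one letter, so $w$ is a $\mathsf{Real}$-word. We use points as subscripts in place of their colors.

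Choose $x<y$ with colors $k,k'$. Since all colors are dense, (D0) gives a path of $\mathcal A$ on $w(x,y)$ with the required triple.

Fix a path $\gamma$ of $\mathcal B$ on $w(x,y)$. Call a pair $a<b$ in $[x,y]$ *fine* if $\gamma(a,b)\in\rho_a\lambda_b$. By (D1), if $(a,b)$ and $(b,c)$ are fine, so is $(a,c)$. Declare two points equivalent if all pairs in the closed interval between them are fine. This is an equivalence relation with convex classes. We must show that there is only one class.

*The classes are closed.* Let $b$ be the supremum of a class, suppose that $b$ is outside it, and let $a$ be in it. Let $H$ consist of the cuts $z^-$ with $a<z<b$ and $\mathrm{col}(z)=h$. Triples of $\gamma$ between cuts of $H$ lie in $s_h\rho_h\lambda_h=e$.

Let $(X,\mathrm{col}(b),Y)$ be given by poorness. A left approach to $b^-$ with non-limit terms in $H$ has the form $(z_\xi^-)$, where $(z_\xi)$ is a left approach to $b$. For each $i\in X$, some limit term $z_\xi$ has color $i$, and then
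$$\gamma[z_\xi^-,z_{\xi+1}^-]\in s_i\rho_i\lambda_h=s_i\rho_i.$$
By Lemma 8 and (D2), $\gamma[z^-,b^-]\in\lambda_b$ for $z^-\in H$. Since $\gamma(a,z)\in\rho_a\lambda_h=\rho_a$, the pair $(a,b)$ is fine. This holds for every $a$ in the class, so $b$ belongs to it, a contradiction. Infima are symmetrical.

*There is only one class.* Otherwise the classes, being closed intervals, are densely ordered. For classes $C<C'$, consider the classes strictly between them. Let $S$ be their set of shapes, and $P$ the set of states of $\gamma$ on their cuts. Choose $C<C'$ to minimize $|S|+|P|$. Any classes $D,D'$ with $C\le D<D'\le C'$ then give the same $S$ and $P$.

Each class strictly between $C$ and $C'$ has limit set $P$ on both outer sides. If its shape is $o$, its triple is therefore a $P$-triple of $b_o$. The classes strictly between $D$ and $D'$ tile $(\max D,\min D')$ with set of shapes $S$. Hence
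$$\gamma(\max D,\min D')\in\mathrm{Mix}(S).$$
By poorness and (D3), this pair is fine. By transitivity, all pairs in $[\max C,\min C']$ are fine, which contradicts $C\ne C'$. ◀

▶ **Proposition 20.** *Let $\mathcal K$ be $\mathsf{Real}$ or $\mathsf{All}$. Let $w=\prod_{x\in L}w_x$ be a decorated $\mathcal K$-word as at the beginning of this section. There is a non-empty open interval of $L$ such that, for all $x<y$ in it, the type of $w(x,y)$ follows by (Dense) from types of blocks.*

**Proof.** By Lemma 1, after shrinking $L$, there are a dense set $H\subseteq L$ and a profile $e$ with $\pi(w[a^-,b^-])=e$ for all $a<b$ in $H$. In particular, $ee=e$.

For $a<x<b$ with $a,b\in H$, put
$$\lambda(x)=\pi(w[a^-,x^-]),\qquad \rho(x)=\pi(w[x^+,b^-]).$$
These profiles do not depend on $a$ and $b$. Indeed, two choices of $a$ both give $e\,\pi(w[c^-,x^-])$ for any $c\in H$ between them and $x$. The argument for $b$ is symmetrical.

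Color $x$ by the type of $w_x$ together with $\lambda(x)$ and $\rho(x)$. Shrink $L$ so that every color that occurs is dense, and let $\Gamma$ be the set of these colors. Condition (D1) holds, with $h$ the color of any point of $H$. The path of $\mathcal A$ has limit set $R$ on both outer sides of each block, which gives (D0). The type of $w(x,y)$ is exactly the one in the conclusion of the rule.

For $\mathsf{All}$, use Proposition 15 to shrink $L$ to a rich line. For $\mathsf{Real}$, the blocks meeting a countable dense set of positions are dense in $L$, so $L$ is isomorphic to $\mathbb R$. Only countably many blocks have two or more letters, since they span disjoint real intervals. Thus $L$ is rich by Proposition 13.

For (D2), take a point $x$ of color $k$ with a left $X$-approach $(x_\xi)$. Replace each non-limit term $x_\xi$ by a point of $H$ between $x_\xi$ and $x_{\xi+1}$. The limit terms are unchanged. Between the first cuts of successive terms, the profile is $e$ at a non-limit index, and $s_i\rho_i$ for some $i\in X$ at a limit index. Lemma 7 gives the first inclusion. The second is symmetrical.

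For (D3), take a tiling of some $(x,y)$ witnessing $(k,S,k')$, and let $(q,P\cup\{q,q'\},q')\in\mathrm{Mix}(S)$. The factor over a tile of shape $o$ has profile $b_o$.

Split the tiles of shape $o$ into dense subsets, one for each $P$-triple of $b_o$. Any dense ordering can be split into finitely many dense subsets. To see this, take a maximal disjoint family of open intervals, each equinumerous with all its non-empty open subintervals. In each of them, enumerate the subintervals and choose fresh points for every part by transfinite recursion.

On each tile, choose a path with its assigned triple. Put $q$ at $x^+$ and $q'$ at $y^-$. All limit sets at these two cuts and on the outer sides of tiles equal $P$. The pieces therefore form a path, and its triple belongs to $\pi(w(x,y))=\rho_k\lambda_{k'}$. ◀

## 6 The decision procedure

Let $\mathcal D_{\mathcal K}$ be the set of types derivable by (Base), (Weak), (Prod), (Ord), the mirror of (Ord), and (Dense), with the restrictions stated for $\mathcal K$. Each rule has finitely many instances and decidable side conditions. Hence $\mathcal D_{\mathcal K}$ is computable.

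▶ **Theorem 21.** *The type of every decorated $\mathcal K$-word belongs to $\mathcal D_{\mathcal K}$. Conversely, every type in $\mathcal D_{\mathcal K}$ is $\mathcal K$-realizable, assuming (Gen) when $\mathcal K=\mathsf{All}$.*

**Proof.** The second assertion follows from Propositions 9 and 19.

For the first, fix a decorated $\mathcal K$-word. Declare two cuts equivalent if every factor between them has a derivable type. By (Base) and (Prod), this is an equivalence relation with convex classes, and consecutive cuts are equivalent.

Suppose that the supremum $d$ of a class lies outside it. Then $d$ has no predecessor. For each $c$ in the class, Proposition 10 and (Prod) show that the type of $w[c,d]$ is derivable. So $d$ belongs to the class after all. By symmetry, every class is a closed interval.

Suppose there are at least two classes. No two are adjacent, since their facing endpoints would be consecutive cuts. The quotient is thus dense and complete. The word is the product of the factors spanned by the classes, and these blocks have derivable types. Non-empty blocks occur densely, because there is a letter between any two distinct cuts.

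For $\mathsf{Scat}$ this is impossible. In the other cases, remove the first and last classes and apply Proposition 20. It gives an interval of the quotient in which all factors $w(x,y)$ have derivable types. Any factor over this interval either lies in one block, or consists of a suffix of a block, some $w(x,y)$, and a prefix of a block. Its type is derivable by (Prod). Distinct classes would then be equivalent, a contradiction. ◀

**Proof of Theorem 4.** Answer no exactly when $\mathcal D_{\mathcal K}$ contains a type $(\tau,\nu,s)$ such that $\tau$ goes from an initial to a final state of $\mathcal A$, while no triple of $s$ does so in $\mathcal B$. Theorem 21 gives the assertions about correctness.

If the answer for $\mathsf{All}$ is yes, ZFC verifies the finite computation, and so proves the inclusion. If the answer is no, ZFC together with (Gen) refutes the inclusion. By Proposition 17, this theory is consistent whenever ZFC is. ◀

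The construction also bounds counterexamples: an inclusion that fails over scattered words fails on a word of cardinality less than $\aleph_\omega$.

## 7 Series-parallel posets

Define *irreducible* and *sequential* labeled posets by simultaneous induction:

- A letter is both irreducible and sequential.
- A parallel product of finitely many sequential posets, at least two, is irreducible.
- A sequential product of irreducible posets, indexed by an ordering of $\mathcal K$ with at least two elements, is sequential.

Let $SP_{\mathcal K}$ consist of these posets and the empty poset. With countable scattered index orderings, this definition gives the class $SP^\diamond(A)$ of [1].

We present branching automata with Presburger guards in place of fork and join transitions, in the manner of the D-graphs of [1].

▶ **Definition 22.** *A* branching automaton *is an automaton with finitely many additional transitions $p\xrightarrow{\varphi}q$, where $\varphi$ is a Presburger formula with one free variable for each pair of states.*

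*Such a transition reads a parallel product of sequential posets $P_1,\dots,P_m$ if each $P_i$ has a path from some $p_i$ to some $q_i$, and the numbers of occurrences of the pairs $(p_i,q_i)$ satisfy $\varphi$. A path on a poset is a path, as in Definition 2, on the sequence of its irreducible factors.*

▶ **Theorem 23.** *Theorem 4 holds for branching automata over $SP_{\mathcal K}$.*

**Proof.** A *summary* is a pair $(\sigma,\beta)$, where $\sigma$ is a pair of states of $\mathcal A$ and $\beta$ is a set of pairs of states of $\mathcal B$. A poset *meets* it if it has a path of $\mathcal A$ with endpoints $\sigma$, and all its paths of $\mathcal B$ have their endpoints in $\beta$.

We compute sets $\mathrm{Irr}$ and $\mathrm{Seq}$ of summaries. Initially both contain the summaries met by letters. We apply two operations until neither set grows.

*Parallel products.* Add $(\sigma,\beta)$ to $\mathrm{Irr}$ if some finite multiset of at least two elements $(\sigma_i,\beta_i)$ of $\mathrm{Seq}$ satisfies both of the following conditions.

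- The $\sigma_i$ satisfy the guard of a transition of $\mathcal A$ with endpoints $\sigma$.
- No choice of one pair from each $\beta_i$ satisfies the guard of a transition of $\mathcal B$ with endpoints outside $\beta$.

The existence of such a multiset is a sentence of Presburger arithmetic, and hence decidable.

*Sequential products.* Regard $\mathrm{Irr}$ as an alphabet. Keep the limit transitions of both automata. Let the letter $(\sigma,\beta)$ label the transition $\sigma$ in $\mathcal A$ and the transitions $\beta$ in $\mathcal B$. Compute $\mathcal D_{\mathcal K}$ for these word automata. For each derived type $(\tau,2,s)$, add to $\mathrm{Seq}$ every $(\sigma,\beta)$ such that $\sigma$ is the pair of endpoints of $\tau$ and $\beta$ contains the endpoints of all triples of $s$.

Every summary met by an irreducible or sequential poset enters the corresponding set. This follows by induction on the poset. Label each factor by the endpoints used by the chosen path of $\mathcal A$ and by its exact set of endpoints in $\mathcal B$, and use the first part of Theorem 21 for sequential products.

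Conversely, every computed summary is met, assuming (Gen) for $\mathsf{All}$. Take the multiset, or the word supplied by the second part of Theorem 21. Replace each of its summaries by a poset meeting it. The path of $\mathcal A$ is preserved, and $\mathcal B$ gains no new pair of endpoints.

Inclusion is now read from the computed summaries, with a separate check for the empty poset. ◀

## 8 Logic

An $\exists^*\forall^*$ *sentence* has the form $\exists\bar X\,\forall\bar Y\,\varphi$. The variables $\bar X,\bar Y$ range over arbitrary sets, and $\varphi$ is a first-order formula with unrestricted quantifier alternation.

We use the following published result. From a first-order sentence, one can compute an automaton that accepts exactly its models among words indexed by arbitrary linear orderings. It combines the expressive completeness of temporal logic with the Stavi connectives [13] with Cristau's translation of that logic into automata [12].

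▶ **Theorem 24.** *Satisfiability of $\exists^*\forall^*$ sentences is decidable over $(\mathbb R,<)$, over the sub-orderings of $\mathbb R$, over all ordinals, and over all scattered orderings. Under (Gen), it is decidable over all linear orderings.*

**Proof.** Encode the sets $\bar X,\bar Y$ in the letters, and compute an automaton for $\neg\varphi$. Erasing the components for $\bar Y$ from its letter transitions gives an automaton for $\exists\bar Y\neg\varphi$. The sentence is satisfiable in a class exactly when this automaton rejects some word indexed by an ordering of the class. Apply Theorem 4 and the remarks following it. ◀

▶ **Example 25.** Consider the sentence saying that there is a set $X$ such that every non-empty closed set without isolated points meets both $X$ and its complement. It is an $\exists^*\forall^*$ sentence, and it holds in $\mathbb R$ because Bernstein sets exist. It fails when $X$ must be Borel. The associated automaton thus accepts every Borel word indexed by $\mathbb R$, but not every word indexed by $\mathbb R$.

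## 9 Conclusion

Inclusion of rational languages remains decidable in settings where the full monadic theory is undecidable. The reason is that a counterexample needs only one path of the first automaton and an upper bound on the paths of the second. Such bounds are generated by finitely many rules, even when the words realizing them are uncountable and non-Borel.

Two questions remain. Can (Gen) be removed from Theorem 4, or is some inclusion between two finite automata independent of ZFC? And is the monadic theory of the real line still decidable with a third block of set quantifiers?
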